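\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\CS}{\widehat{\mathrm{CS}}}
\newcommand{\CI}{\widehat{\mathrm{CI}}}
\newcommand{\Pb}{\bar{\Phi}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\vt}{\vartheta}
\allowdisplaybreaks

\title{Confidence intervals that adapt to the missingness mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study confidence sets that must be valid whatever the reason for which responses are missing, and ask how small they can be under each individual missingness mechanism. For regular regression models, the answer is governed by an explicit one-sided $\chi^2$-divergence. A single finite-sample valid confidence set attains this benchmark simultaneously over a class of models and mechanisms of dimension $V$, at the cost of a factor $V\log n$ in the sample size, and this factor cannot be improved in general. The known logarithmic and constant-order minimax lengths correspond to the least favourable mechanism, which is missingness completely at random. For data from Heckman's selection model the optimal length for the population mean is instead polynomial in $n$. We find its exact exponent when the errors are assumed only to be Gaussian, sub-Gaussian or of bounded variance. In the first two cases, dependence between the missingness and the error makes the optimal interval shorter, and polynomially shorter than the error of the classical identification-at-infinity estimator. The same exponents hold for average treatment effects under unrestricted unmeasured confounding.
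\end{abstract}

\section{Introduction}

Most methods for incomplete data assume that values are missing completely at random (MCAR) or missing at random \citep{rubin}. Neither assumption can be confirmed from what is observed, so it is natural to ask for confidence intervals whose validity does not rest on them. \citet{mvgs} recently determined what this costs for a univariate mean. They work in the realisable contamination model of \citet{mvbws}, where the probability of observing a value is an arbitrary function of that value with range in $[1-\epsilon_1-\epsilon_2,1-\epsilon_1]$, and they require coverage without knowledge of $(\epsilon_1,\epsilon_2)$. When a constant fraction of the data is missing, the minimax length is of order $1/\sqrt{\log n}$ for a Gaussian distribution with known variance. It does not tend to zero if the variance is unknown, or if only a tail condition is imposed. The same holds for average treatment effects.

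These results summarise a mechanism by two numbers and then take the worst case. A mechanism is a function, however, and it usually depends on covariates as well as on the response. This paper addresses the two questions that remain. How short can a universally valid interval be under a \emph{given} mechanism? And can one interval achieve this without being told the mechanism?

Let $X\sim Q$ be a covariate with values in $\mathcal{X}$. Given $X=x$, let the response $Y\in\mathcal{Y}$ have density $p_\theta(\cdot\,|\,x)$ with respect to a $\sigma$-finite measure, where $\theta\in\Theta$. The spaces $\mathcal{X}$, $\mathcal{Y}$ and $\Theta$ are arbitrary; in particular, $Y$ may be a vector and there need not be any covariates. We observe $n$ independent copies of $X$, of an indicator $\Omega\in\{0,1\}$, and of $Y$ when $\Omega=1$. The \emph{mechanism} is the function
\[
\pi(x,y)\coloneqq\PP(\Omega=1\,|\,X=x,Y=y).
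\]
A confidence set is \emph{honest} if its coverage is at least $1-\alpha$ for every $Q$, every $\theta\in\Theta$ and every measurable $\pi:\mathcal{X}\times\mathcal{Y}\to[0,1]$. For a real parameter $\psi(\theta)$ and an observed-data distribution $M$, the \emph{optimal length at $M$} is
\begin{equation}\label{eq:L}
L_n(M)\coloneqq\inf\bigl\{r>0:\ \PP_M(|\CI|\geq r)\leq\alpha\text{ for some honest interval }\CI\text{ for }\psi(\theta)\bigr\}.
\end{equation}
There is no supremum in~\eqref{eq:L}, so the competing interval may be tailored to the true $(Q,\theta,\pi)$.

In Section~\ref{sec:general} we show that honest inference is governed by
\begin{equation}\label{eq:J}
J(\vt)\coloneqq\E\biggl\{\frac{(\pi-R_\vt)_+^2}{\pi}(X,Y)\biggr\},\qquad\text{where } R_\vt\coloneqq\frac{p_\vt}{p_\theta}.
\end{equation}
No honest set can reliably exclude a candidate $\vt$ with $J(\vt)\ll1/n$. We construct one honest set that excludes every $\vt$ with $J(\vt)\gg V(\log n)/n$, where $V$ is a combinatorial dimension of the models and mechanisms to which we wish to adapt, and we show that the factor $V\log n$ is necessary.

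In Section~\ref{sec:selection} we determine the exponent of $L_n(M)$ when the data come from the selection model of \citet{heckman79}, for three classes of error distribution. For each class, the minimax length of \citet{mvgs} is of constant order, whereas $L_n(M)$ decays polynomially. The lower bounds persist when the selection equation is known, so they also settle the rate for the intercept of the classical semiparametric sample selection model at these distributions. Section~\ref{sec:causal} treats average treatment effects. Proofs are given in the appendix.

\subsection{Related work}

Minimax estimation under realisable contamination was studied by \citet{mvbws}, and its computational limits by \citet{vphk} and \citet{dkp}. Confidence sets that adapt to an unknown contamination level in Huber's model were obtained by \citet{luogao} and \citet{dgkl}. Like \citet{mvgs}, these papers take the worst case over the contamination. Benchmarks for confidence intervals at a single distribution go back to \citet{pratt}, and were developed for shape-constrained regression by \citet{clx}.

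That a parameter value is compatible with the observed-data distribution precisely when $\pi p_\theta\leq p_\vt$ is a basic fact of partial identification \citep{manski}. Least favourable pairs for hypotheses of this type are due to \citet{hs}, and finite-sample tests in incomplete models were given by \citet{kz}. The general theory of tests between convex sets \citep{lecam,birge} yields bounds in terms of metric entropy and an implicitly defined distance, and \citet{bbs} use VC-subgraph classes of bounded transforms of likelihood ratios for robust estimation. Our construction belongs to this tradition. What we add is the explicit divergence~\eqref{eq:J}, its matching lower bound, the sharp price of adaptation, and a guarantee that needs only a minorant of the best test function. The last feature allows adaptation over infinite-dimensional classes of mechanisms at a polylogarithmic cost.

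The idea of exploiting covariate values at which a response is almost certain to be observed is known as identification at infinity \citep{chamberlain,heckman90}. \citet{as} analysed the resulting estimator, and \citet{kt} showed that rates for such irregularly identified parameters depend on relative tail behaviour. \citet{goh} obtained optimal rates under smoothness restrictions on the selection bias. Closest to our work is \citet{armstrong}, whose variance-weighted Kolmogorov--Smirnov statistics give asymptotically valid confidence regions with adaptive rates for conditional moment inequalities, including selection models identified at infinity. The possibility of polynomial rates in this setting is therefore known. The lower bounds in Theorem~\ref{thm:selection}, and the faster exponents available under endogenous selection, are new to the best of our knowledge. Our sub-Gaussian upper bound uses a quantitative form of the instrumental inequality of \citet{pearl}; see also \citet{kitagawa}.

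\subsection{Notation}

We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and set $\Pb\coloneqq1-\Phi$. For an interval $E$ we let $\Phi(E)\coloneqq\int_E\phi$. The Hellinger distance is defined by $H^2(p,q)\coloneqq\int(\sqrt p-\sqrt q)^2$, so that $H^2/2\leq\mathrm{TV}\leq H$. The Euclidean norm is $\|\cdot\|$, and $0/0\coloneqq0$. The relation $\lesssim$ hides a universal constant, and $\lesssim_\alpha$ a constant depending on $\alpha$. The \emph{pseudo-dimension} of a class of functions $\mathcal{G}$ is the VC dimension of the sets $\{(z,t):g(z)\geq t\}$, $g\in\mathcal{G}$. Suprema over function classes are assumed to be measurable. Finally, $\E_\vt(g\,|\,x)$ denotes the expectation of $g(x,Y)$ given $X=x$ under the parameter $\vt$, while $\E$ and $\PP$ refer to the true distribution.

\section{The general setting}\label{sec:general}

Given the true $(\theta,\pi)$, define the \emph{witness} against $\vt\in\Theta$ by $w_\vt\coloneqq(1-R_\vt/\pi)_+$, with $w_\vt\coloneqq0$ where $\pi p_\theta=0$. It is positive exactly where more responses are observed than $\vt$ would generate in total, and
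\[
J(\vt)=\E\{\Omega\, w_\vt(X,Y)^2\}.
\]
The lower bound requires a mild condition. For $\kappa\in(0,1/2]$, call the model \emph{$\kappa$-regular} if
\[
\PP_\theta(R_\vt\geq1+\kappa h\,|\,X=x)\geq\kappa\quad\text{whenever}\quad h\coloneqq H\bigl(p_\theta(\cdot\,|\,x),p_\vt(\cdot\,|\,x)\bigr)\leq\kappa .
\]
Every model in which $Y$ is non-degenerate Gaussian given $X$ is $\kappa$-regular for a universal $\kappa$, whatever its dimension and its mean and covariance functions; see Appendix~\ref{app:remarks}.

\subsection{Optimal confidence sets}

\begin{Theorem}\label{thm:main}
Let $n,V\in\mathbb{N}$ and $\alpha\in(0,1)$. Let $\mathcal{G}$ be a class of functions from $\mathcal{X}\times\mathcal{Y}$ to $[0,1]$ with pseudo-dimension at most $V$, and set $K\coloneqq V\log(2n^2+1)+\log(3/\alpha)$. Let $\CS$ be the set defined in~\eqref{eq:CS} below, which depends only on the data, the model, $\mathcal{G}$ and $\alpha$.
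\begin{itemize}
\item[(a)] \emph{(Coverage)} The set $\CS$ is honest. Its coverage remains at least $1-\alpha$ if $\Omega_1,\ldots,\Omega_n$ are chosen by an adversary who sees the complete sample.
\item[(b)] \emph{(Upper bound)} For every $(Q,\theta,\pi)$, with probability at least $1-\alpha$, all $\vt\in\CS$ satisfy
\[
\sup_{g\in\mathcal{G}:\,g\leq w_\vt}\E\{\Omega\, g(X,Y)^2\}\leq\frac{320K}{n}.
\]
In particular, $\CS\subseteq\{\vt:J(\vt)\leq320K/n\}$ on this event if $\mathcal{G}$ contains the witnesses $w_\vt$, $\vt\in\Theta$.
\item[(c)] \emph{(Lower bound)} Suppose that the model is $\kappa$-regular, or that $\PP(\Omega=0\,|\,X)\geq\kappa^2$ almost surely, where $\kappa\in(0,1/2]$. Then every honest set $\mathrm{CS}$ and every $\vt\in\Theta$ satisfy
\[
\PP(\vt\in\mathrm{CS})\geq1-\alpha-\kappa^{-2}\sqrt{5nJ(\vt)}.
\]
\end{itemize}
\end{Theorem}

The class $\mathcal{G}$ lists the mechanisms at which we want to be efficient, and coverage does not depend on this choice being correct. To translate the theorem into lengths, let $\omega(t)\coloneqq\sup\{|\psi(\vt)-\psi(\theta)|:J(\vt)\leq t\}$. If $\alpha\leq1/4$, the condition in \emph{(c)} holds and $\mathcal{G}$ contains the witnesses, then
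\[
\omega\Bigl(\frac{\kappa^4}{100n}\Bigr)\leq L_n(M)\leq2\,\omega\Bigl(\frac{320K}{n}\Bigr).
\]
The convex hull of $\psi(\CS)$ attains the upper bound at all such $M$ at once.

Two extreme cases show how $J$ behaves. First, $J$ increases with $\pi$, so the least favourable mechanism subject to $\pi\geq1-\epsilon$ is the MCAR mechanism $\pi\equiv1-\epsilon$. For this mechanism,
\[
\frac{1-\epsilon}{4}\,\PP\Bigl(R_\vt\leq\frac{1-\epsilon}{2}\Bigr)\leq J(\vt)\leq\PP(R_\vt<1-\epsilon),
\]
so all the information lies in the lower tail of the likelihood ratio. For a Gaussian mean with known variance and fixed $\epsilon$, this gives the rate $1/\sqrt{\log n}$ of \citet{mvgs}. If $\vt$ has a slightly larger variance and a nearby mean, then $R_\vt\geq1-\epsilon$ everywhere and $J(\vt)=0$. This explains the gap between identification and inference that they observed. When $\pi$ is known to be bounded away from zero, identification only needs $\log R_\vt$ to be unbounded. Honest inference at every $\epsilon<1$ needs it to be unbounded \emph{below}.

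Second, if the model is differentiable in quadratic mean with score $\dot\ell$, then
\begin{equation}\label{eq:local}
\lim_{t\downarrow0}\frac{J(\theta+t\Delta)}{t^2}=\E\bigl\{(-\Delta^\top\dot\ell)_+^2\ind_{\{\pi=1\}}\bigr\}.
\end{equation}
This is a one-sided Fisher information, collected only where observation is certain, as it is above a detection limit. Mechanisms that approach one without reaching it can produce intermediate rates, as we shall see in Section~\ref{sec:selection}.

Since Theorem~\ref{thm:main}\emph{(b)} only needs minorants of the witnesses, it also covers classes of mechanisms whose witnesses have infinite pseudo-dimension.

\begin{Corollary}\label{cor:link}
Let $n\geq2$, let $\Theta\subseteq\R^p$ be convex and let $p_\vt(y\,|\,x)\propto\exp\{\vt^\top S(x,y)\}p_0(x,y)$ as a function of $y$. Let $\mathcal{A}$ be a class of sets of VC dimension $V\geq1$, and take $\mathcal{G}=\{t\ind_A:t\in[0,1],A\in\mathcal{A}\}$. Suppose that $\mathcal{A}$ contains $\{\pi\geq s\}\cap\{R_\vt\leq r\}$ for all $r,s\in(0,1)$ and $\vt\in\Theta$. Then, with probability at least $1-\alpha$, all $\vt\in\CS$ satisfy
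\[
J\Bigl(\theta+\frac{\vt-\theta}{4}\Bigr)\lesssim\frac{\{V\log n+\log(1/\alpha)\}\log n}{n}.
\]
\end{Corollary}

For instance, in the Gaussian linear model with unknown variance, let $\mathcal{A}$ consist of the intersections of a half-space with a set defined by a quadratic inequality. One confidence set is then nearly optimal at every design and every mechanism $\pi(x,y)=G(\gamma^\top x+cy)$, where $\gamma$, $c$ and the increasing link $G$ are all unknown, and $G$ need not be continuous.

The next result shows that the factor $V\log n$ in Theorem~\ref{thm:main} is needed even for the mean of $N(\theta,1)$.

\begin{Proposition}\label{prop:price}
Consider the model $N(\theta,1)$ without covariates, and let $\alpha\leq1/4$. For all sufficiently large $n$ and every integer $1\leq k\leq n^{1/8}$, there is a class $\Pi_k$ of mechanisms, whose witnesses have pseudo-dimension $V\lesssim k$, with the following properties at $\theta=0$.
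\begin{itemize}
\item[(a)] $L_n(M)\lesssim_\alpha n^{-1/4}$ for each $\pi\in\Pi_k$.
\item[(b)] For every honest interval there exists $\pi\in\Pi_k$ under which $|\CI|\gtrsim n^{-1/4}\sqrt{k\log n}$ with probability at least $1/3$.
\end{itemize}
\end{Proposition}

\subsection{Construction of the confidence set}

Deleting observations can only reduce the sum of a non-negative function over the sample. We therefore reject $\vt$ if some such sum over the observed responses is significantly larger than $\vt$ predicts for the complete sample. Let $\mathcal{G}_n\coloneqq\{\lfloor ng\rfloor/n:g\in\mathcal{G}\}$, and define
\begin{equation}\label{eq:CS}
\CS\coloneqq\biggl\{\vt\in\Theta:\ \sum_{i:\,\Omega_i=1}\Bigl(g-\frac{g^2}{16}\Bigr)(X_i,Y_i)\leq\sum_{i=1}^n\E_\vt\Bigl(g+\frac{g^2}{16}\,\Big|\,X_i\Bigr)+8K\ \text{ for all }g\in\mathcal{G}_n\biggr\}.
\end{equation}
The quadratic terms allow for the variance of each sum. As a result, one threshold serves both to detect a large excess on a rare event and to detect a small excess on a common one. Neither $\pi$ nor $Q$ is estimated. We make no claim that~\eqref{eq:CS} can be computed efficiently in high dimensions.

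\section{The sample selection setting}\label{sec:selection}

We now fix $d\in\mathbb{N}$ and consider the linear model
\[
Y=\mu+X^\top\beta+\xi,
\]
where $X\in\R^d$ and $\xi\sim F$ is independent of $X$. The target is $\mu$, which is the population mean when the covariates are centred. The parameter is $\theta=(\mu,\beta,F)$, where $F$ ranges over one of the following classes. The class $\mathcal{F}_{\mathrm{G}}$ consists of all centred Gaussian distributions. For a given $\sigma_{\max}>0$, the classes $\mathcal{F}_{\mathrm{SG}}$ and $\mathcal{F}_{\mathrm{FV}}$ consist of the centred distributions with $\E\exp(\xi^2/\sigma_{\max}^2)\leq2$ and $\E\xi^2\leq\sigma_{\max}^2$ respectively.

Coverage is still required for every design and every mechanism. We evaluate length at the model of \citet{heckman79}:
\begin{equation}\label{eq:heckman}
X\sim N(0,I_d),\qquad\Omega=\ind_{\{\gamma^\top X+U>0\}},\qquad\begin{pmatrix}\xi/\sigma\\U\end{pmatrix}\Bigm|X\ \sim N\biggl(0,\begin{pmatrix}1&\rho\\\rho&1\end{pmatrix}\biggr).
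\end{equation}
Here $\nu\coloneqq\|\gamma\|^2$ measures how well the covariates predict missingness, and the responses are missing at random if and only if $\rho=0$. Half of them are missing on average.

\subsection{Optimal rates}

\begin{Theorem}\label{thm:selection}
Let $\alpha\in(0,1/4]$. For each of the three classes there is an honest interval $\CI$ for $\mu$, not depending on $(\mu,\beta,\sigma,\gamma,\rho)$, with the following property. Let $M$ be given by~\eqref{eq:heckman} with $\nu>0$ and $|\rho|<1$, and with $\sigma\leq\sigma_{\max}/2$ in cases (b) and (c). Then
\[
L_n(M)=n^{-a+o(1)}\qquad\text{and}\qquad\PP_M\bigl(|\CI|\leq n^{-a+\eta}\bigr)\to1\quad\text{for every }\eta>0,
\]
where $a=a(\nu,\rho)$ is given as follows.
\begin{itemize}
\item[(a)] \emph{(Gaussian errors with unknown variance)} $\displaystyle a=\frac{\nu}{2\nu+1-\rho^2}$.
\item[(b)] \emph{(Sub-Gaussian errors)} $\displaystyle a=\frac{2\nu}{3\nu+1+\sqrt{(\nu+1)^2-4\rho^2\nu}}$.
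\item[(c)] \emph{(Finite-variance errors)} $\displaystyle a=\frac{\nu}{2\nu+2}$.
\end{itemize}
The lower bounds hold even if $\beta$, $\gamma$ and the design are known, and coverage is required only when $\Omega=\ind_{\{\gamma^\top X+U>0\}}$ for some $U\sim N(0,1)$ such that $(\xi,U)$ is independent of $X$.
\end{Theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
 & MCAR, no covariates & $\rho=0$ & $\rho=0.5$ & $\rho=0.8$ & $\rho\to1$\\
\midrule
\emph{(a)} Gaussian & 0 & 0.333 & 0.364 & 0.424 & 0.5\\
\emph{(b)} Sub-Gaussian & 0 & 0.333 & 0.349 & 0.385 & 0.5\\
\emph{(c)} Finite variance & 0 & 0.25 & 0.25 & 0.25 & 0.25\\
\bottomrule
\end{tabular}
\caption{The exponent of the optimal length. The first column is due to \citet{mvgs}, and the others evaluate Theorem~\ref{thm:selection} at $\nu=1$.}
\label{tab:rates}
\end{table}

Table~\ref{tab:rates} gives some values. All three exponents are positive as soon as $\nu>0$, and tend to $1/2$ as $\nu\to\infty$. No exclusion restriction is needed. By the last sentence of the theorem, assuming the selection equation does not improve any of them.

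In cases \emph{(a)} and \emph{(b)}, the exponent increases with $|\rho|$, so data that are missing at random are the hardest. It is instructive to compare this with the estimator of \citet{heckman90}, which averages the observed $Y_i-X_i^\top\beta$ over $\{i:\gamma^\top X_i\geq s\}$. When $\rho\neq0$, its bias is of order $\phi(s)$ and its variance is of order $1/\{n\Pb(s/\sqrt\nu)\}$. Even with $\beta$ and $\gamma$ known and the best $s$, its error is thus $n^{-\nu/(2\nu+1)+o(1)}$. Our intervals in cases \emph{(a)} and \emph{(b)} are shorter than this by a power of $n$.

The exponent in \emph{(b)} arises as follows. Take $\sigma=1$ and $\rho\geq0$. One can change the mean by about $\delta$ by moving mass $\delta$ away from a part of the lower tail of $F$ that has probability $\delta^{\tau^2}$, where $\tau\in[0,1]$. This is visible only at covariate values for which responses in that part of the tail are missing with probability below $\delta^{1-\tau^2}$, and each such unit carries information $\delta^{2-\tau^2}$. Counting these units gives total information about $n\delta^{\Lambda(\tau)}$, where
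\begin{equation}\label{eq:Lambda}
\Lambda(\tau)\coloneqq2-\tau^2+\frac{1}{\nu}\Bigl(\rho\tau+\sqrt{1-\rho^2}\sqrt{1-\tau^2}\Bigr)^2 .
\end{equation}
The exponent is $1/\max_\tau\Lambda(\tau)$. To attain it, our proof uses a different covariate threshold for each part of the error distribution.

These gains rely on the outcome model being correct in the tails of the covariate distribution. Theorem~\ref{thm:selection} also identifies only the exponent; we have not determined the subpolynomial factors.

\subsection{Constructions of the confidence intervals}

In cases \emph{(a)} and \emph{(b)}, let $\mathcal{A}$ consist of all intersections of three sets $\{q\geq0\}$, where $q$ is a polynomial of degree at most two in $(x,y)$. Take $\mathcal{G}=\{t\ind_A:t\in[0,1],A\in\mathcal{A}\}$, which has finite pseudo-dimension, and let $\CI$ be the convex hull of the values of $\mu$ that occur in~\eqref{eq:CS}. Neither this definition nor Theorem~\ref{thm:main}\emph{(a)} requires $F$ to have a density.

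In case \emph{(c)}, let $\mathcal{B}$ be the collection of unit lattice cubes in $[-\log n,\log n]^d$. For $B\in\mathcal{B}$, let $n_B$ be the number of $X_i$ in $B$, and let $n_B^\star$ be the number of these whose response is missing. We take $\CI$ to be the set of $\mu'$ for which some $\beta'$ satisfies
\begin{equation}\label{eq:FV}
\biggl|\sum_{i:\,X_i\in B,\,\Omega_i=1}(Y_i-\mu'-X_i^\top\beta')\biggr|\leq\sigma_{\max}\sqrt{\frac{2|\mathcal{B}|n_B}{\alpha}}\Bigl(1+\sqrt{n_B^\star}\Bigr)\quad\text{for all }B\in\mathcal{B}.
\end{equation}

\section{Consequences for causal inference}\label{sec:causal}

Let the potential outcomes be $Y(j)=\mu_j+X^\top\beta_j+\xi(j)$ for $j\in\{0,1\}$, where each $\xi(j)$ is independent of $X$ and has distribution in one of the three classes above. We observe $X$, a treatment $A\in\{0,1\}$ and $Y(A)$. With centred covariates, the average treatment effect is $\mu_1-\mu_0$. An interval for it is now called honest if it has coverage $1-\alpha$ for every joint distribution of $(X,\xi(0),\xi(1),A)$ of this form, so confounding is unrestricted.

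We evaluate length at the generalised Roy model. Here $X\sim N(0,I_d)$ and $A=\ind_{\{\gamma^\top X+U>0\}}$, and $(\xi(0),\xi(1),U)$ is centred Gaussian and independent of $X$, with $\mathrm{Var}(U)=1$, $\mathrm{Var}\,\xi(j)=\sigma_j^2$ and $\mathrm{Corr}(\xi(j),U)=\rho_j$.

\begin{Theorem}\label{thm:causal}
Let $\alpha\in(0,1/4]$, $\nu=\|\gamma\|^2>0$ and $|\rho_0|,|\rho_1|<1$, and in cases (b) and (c) let $\sigma_0,\sigma_1\leq\sigma_{\max}/2$. In each case of Theorem~\ref{thm:selection}, the optimal length of an honest interval for $\mu_1-\mu_0$ is $n^{-a+o(1)}$, where $a=a(\nu,|\rho_0|\wedge|\rho_1|)$. This exponent is attained by applying the interval of Theorem~\ref{thm:selection} to each arm with $\alpha/2$ in place of $\alpha$, and taking the Minkowski difference.
\end{Theorem}

Without covariates, \citet{mvgs} showed that honest intervals for the average treatment effect have length of constant order when the variances are unknown, even in a randomised experiment. Theorem~\ref{thm:causal} shows that covariates that predict treatment remove this barrier. Under a linear outcome model, poor overlap helps: the outcomes of units that are almost certain to receive a given treatment can be distorted very little by confounding.

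\appendix

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Coverage and upper bound}

We use the following symmetrisation inequality, which is in the style of \citet{panchenko}.

\begin{Lemma}\label{lem:sym}
Let $W_1,\ldots,W_n$ be independent. Let $\mathcal{H}$ be a class of $[0,1]$-valued functions with at most $N$ distinct restrictions to any $2n$ points. For each $\lambda\in\R$ and $K>0$, with probability at least $1-Ne^{-K}$,
\[
\sup_{f\in\mathcal{H}}\sum_{i=1}^n\Bigl[\lambda\{f(W_i)-\E f(W_i)\}-\frac{\lambda^2}{2}\{f(W_i)^2+\E f(W_i)^2\}\Bigr]\leq K .
\]
\end{Lemma}

\begin{proof}
Let $(W_i')$ be an independent copy of $(W_i)$, and let $\Gamma$ be the same supremum with $f(W_i')$ and $f(W_i')^2$ in place of the two expectations. Swapping each pair $(W_i,W_i')$ independently with probability $1/2$ preserves the distribution of $\Gamma$. Condition on the $2n$ points, bound the supremum of the exponentials by their sum, and use $\cosh\{\lambda(u-v)\}\leq e^{\lambda^2(u^2+v^2)/2}$ for $u,v\geq0$. This gives $\E e^\Gamma\leq N$. The supremum in the statement is at most $\E(\Gamma\,|\,W_1,\ldots,W_n)$, so the result follows from Jensen's and Markov's inequalities.
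\end{proof}

The restriction of a function in $\mathcal{G}_n$ to $2n$ points is determined by $2n^2$ comparisons with thresholds. By Sauer's lemma we may take $N=(2n^2+1)^V$, so each application of Lemma~\ref{lem:sym} below fails with probability at most $\alpha/3$.

\medskip\noindent\emph{Proof of (a).} Apply Lemma~\ref{lem:sym} to $\mathcal{G}_n$ and the complete sample, conditionally on $X_1,\ldots,X_n$, with $\lambda=1/8$. This gives the inequalities in~\eqref{eq:CS} at $\vt=\theta$, with the left-hand sum taken over all $i$. Its terms are non-negative, so any of them may be deleted.

\medskip\noindent\emph{Proof of (b).} For $g\in\mathcal{G}_n$, write $f_i\coloneqq\Omega_ig(X_i,Y_i)$, $S_1\coloneqq\sum_if_i^2$ and $S_2\coloneqq\sum_i\E(f_i^2\,|\,X_i)$. We apply Lemma~\ref{lem:sym} three times: to $f_i$ with $\lambda=-1/8$ and to $f_i^2$ with $\lambda=1$, both conditionally on the covariates, and to $f_i^2$ with $\lambda=-1$ unconditionally. Since $f_i^4\leq f_i^2$, with probability at least $1-\alpha$ we have for all $g\in\mathcal{G}_n$ that
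\[
\sum_{i=1}^n\{f_i-\E(f_i\,|\,X_i)\}\geq-\frac{S_1+S_2}{16}-8K,\qquad S_1\leq3S_2+2K,\qquad n\E f_1^2\leq3S_1+2K .
\]
On this event, the first two inequalities show that all $\vt\in\CS$ and $g\in\mathcal{G}_n$ satisfy
\begin{equation}\label{eq:key}
\sum_{i=1}^n\E_\vt\Bigl(g+\frac{g^2}{16}\,\Big|\,X_i\Bigr)\geq\sum_{i=1}^nf_i-\frac{S_1}{16}-8K\geq\sum_{i=1}^n\E(f_i\,|\,X_i)-\frac{7S_2}{16}-17K .
\end{equation}
If $g\leq w_\vt$, then $p_\vt\leq(1-g)\pi p_\theta$ wherever $g>0$. The left-hand side of~\eqref{eq:key} is then at most $\sum_i\E(f_i\,|\,X_i)-15S_2/16$. Hence $S_2\leq34K$, so $S_1\leq104K$ and $n\E f_1^2\leq314K$. Rounding a member of $\mathcal{G}$ down to $\mathcal{G}_n$ preserves the inequality $g\leq w_\vt$ and reduces $g^2$ by at most $2/n$, which proves \emph{(b)}. \qed

\medskip
We record a consequence of~\eqref{eq:key} that does not involve densities. Suppose that $t\ind_A\in\mathcal{G}$ with $t\geq1/n$. Since $\lfloor nt\rfloor/n\in[t/2,t]$, on the same event every $\vt\in\CS$ satisfies
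\begin{equation}\label{eq:sets}
\sum_{i=1}^n\E_\vt(\ind_A\,|\,X_i)\geq(1-t)\sum_{i=1}^n\PP\bigl(\Omega_i=1,(X_i,Y_i)\in A\,\big|\,X_i\bigr)-\frac{34K}{t}.
\end{equation}
If Lemma~\ref{lem:sym} is applied with $2K$ in place of $K$, then \emph{(b)} and~\eqref{eq:sets} hold with $K$ doubled, outside an event of probability at most $e^{-K}\leq1/n$. We use this form in Appendix~\ref{app:selection}.

\subsection{Lower bound}

Fix $x$, and write $p$ and $p'$ for the conditional densities under $\theta$ and $\vt$. Set
\[
m\coloneqq\pi p,\quad u\coloneqq1-\int m,\quad D\coloneqq\int(m-p')_+,\quad j\coloneqq\int\frac{(m-p')_+^2}{m},\quad h\coloneqq H(p,p').
\]
Then $D^2\leq j$ by the Cauchy--Schwarz inequality. Any function $0\leq m'\leq p'$ is the sub-density of the observed response under $\vt$ and the mechanism $m'/p'$. We find such an $m'$ for which the squared Hellinger distance between the two observed-data distributions at $x$, including their masses on $\{\Omega=0\}$, is at most $5j/\kappa^4$. Note first that $\int(\sqrt m-\sqrt{m\wedge p'})^2\leq j$.

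\textbf{Case 1:} $u\geq\kappa^2/4$. Take $m'=m\wedge p'$. The probability of a missing response becomes $u+D$, so the squared distance is at most $j+D^2/u\leq j+4j/\kappa^2$.

\textbf{Case 2:} $u<\kappa^2/4$ and $D\geq\kappa^2h/2$. Take $m'=\pi p'$. By the data processing inequality, the squared distance is at most $h^2\leq4j/\kappa^4$.

\textbf{Case 3:} $u<\kappa^2/4$ and $D<\kappa^2h/2$. If $h>\kappa$, then $D\geq\mathrm{TV}(p,p')-u\geq h^2/4\geq\kappa^2h/2$, which is impossible. Thus $h\leq\kappa$, and by regularity $E\coloneqq\{p'\geq(1+\kappa h)p\}$ satisfies $m(E)\coloneqq\int_Em\geq\kappa-u\geq\kappa/2$. Take $m'=\{1+D/m(E)\}m$ on $E$ and $m'=m\wedge p'$ elsewhere. Since $D/m(E)\leq\kappa h$, we have $m'\leq p'$. Moreover $\int m'=\int m$, so the squared distance is at most $j+D^2/m(E)\leq j+2j/\kappa$.

Integrating over $x\sim Q$ gives an observed-data distribution $M'$ with parameter $\vt$ and $H^2(M,M')\leq5J(\vt)/\kappa^4$. An honest set contains $\vt$ with probability at least $1-\alpha$ under $M'$, and $\mathrm{TV}(M^{\otimes n},M'^{\otimes n})\leq\sqrt n\,H(M,M')$. This proves \emph{(c)}. \qed

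\subsection{Two auxiliary claims}\label{app:remarks}

To see that Gaussian models are regular, reduce by an affine map to $p=N(0,I)$ and $p'=N(b,\Sigma)$ with $\Sigma$ diagonal. The product formula for the Hellinger affinity shows that, when $h$ is below a universal constant, $h$ is of the same order as $\|b\|+\|\Sigma-I\|_{\mathrm F}$. Then $\log(p'/p)$ is a quadratic polynomial with mean $O(h^2)$ and standard deviation of order $h$ under $p$. Its kurtosis is at most $81$ by hypercontractivity. The Paley--Zygmund inequality, applied to the positive part of the centred polynomial, now gives $\PP\{\log(p'/p)\geq ch\}\geq c$ for a universal $c>0$ and all small $h$.

For~\eqref{eq:local}, write $R=R_{\theta+t\Delta}$. The integrand of $J/t^2$ is at most $4(1-\sqrt R)^2/t^2$, which is uniformly integrable as $t\downarrow0$. Since $(R-1)/t\to\Delta^\top\dot\ell$ in probability, the integrand converges in probability to $(-\Delta^\top\dot\ell)_+^2\ind_{\{\pi=1\}}$.

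\section{Proofs of Corollary~\ref{cor:link} and Proposition~\ref{prop:price}}

\begin{proof}[Proof of Corollary~\ref{cor:link}]
By Sauer's lemma, $\mathcal{G}$ has pseudo-dimension $O(V)$. Work on the event of Theorem~\ref{thm:main}\emph{(b)}. Let $\vt\in\CS$, $\vt_0\coloneqq\theta+(\vt-\theta)/4$ and $R\coloneqq R_{\vt_0}$. By Jensen's inequality, $R_\vt=R^4/\E(R^4\,|\,X)\leq R^4$. For $t\in\{2^{-1},\ldots,2^{-l}\}$, where $l\coloneqq\lceil\log_2n\rceil$, define
\[
A_t\coloneqq\{\pi\geq1-t,\ R\leq1-t/2\},\qquad A_t'\coloneqq\{\pi\geq t/2,\ R\leq t\}.
\]
Since $(1-t/2)^3\leq1-t$ and $t^4\leq t/8$, we have $w_\vt\geq t/2$ on $A_t$ and $w_\vt\geq1/2$ on $A_t'$. Hence
\[
t^2\,\E(\pi\ind_{A_t})+\E(\pi\ind_{A_t'})\lesssim K/n .
\]
Now consider the integrand $\pi(1-R/\pi)^2$ of $J(\vt_0)$ at a point where $R<\pi$. If $t/2\leq1-R\leq t$ for one of our $t$, then the point is in $A_t$ and the integrand is at most $\pi t^2$. If $t/2\leq R\leq t$, then the point is in $A_t'$ and the integrand is at most $\pi$. The same holds with $t=2^{-l}$ if $R<2^{-l-1}\leq\pi$. At all remaining points the integrand is at most $1/n$. Summing over $t$ gives $J(\vt_0)\lesssim Kl/n$.
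\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:price}]
Let $N\coloneqq\lceil\sqrt n\rceil$. Split each of $[-2,-1]$ and $[1,2]$ into $k$ blocks, and each block into $N$ intervals of standard Gaussian measure $v\coloneqq\Phi([1,2])/(kN)$. Set $\epsilon\coloneqq\{\log n/(8nv)\}^{1/2}$, which is of order $n^{-1/4}\sqrt{k\log n}=o(1)$. A mechanism in $\Pi_k$ equals $1$ on one interval from each block, $1-\epsilon$ on the rest of $[-2,2]$, and $0$ outside $[-2,2]$. A witness is determined by a union of $2k$ intervals and the affine function $\log R_\vt$. The witnesses therefore produce at most $(er/4k)^{4k}r^{O(1)}$ patterns on $r\geq4k$ point--threshold pairs, so $V\lesssim k$.

\emph{(a)} Fix $\pi\in\Pi_k$. Let $A_-$ and $A_+$ be the negative and positive parts of $\{\pi=1\}$, and let $\delta\coloneqq\{32/(\alpha nkv)\}^{1/2}\lesssim_\alpha n^{-1/4}$. Report $[-\delta,\delta]$ if both $A_-$ and $A_+$ contain more than $nkv(1-\delta/4)$ observations, and $\R$ otherwise. If $\theta\geq\delta$, then $A_-$ has probability at most $kve^{-\delta}\leq kv(1-\delta/2)$, and similarly for $A_+$ if $\theta\leq-\delta$. By Chebyshev's inequality the interval is honest, and it equals $[-\delta,\delta]$ with probability at least $1-\alpha$ under $(0,\pi)$.

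\emph{(b)} We use the second moment method \citep{is}. Let $\bar\pi$ be the average of the mechanisms in $\Pi_k$, and let $M_0$ be the distribution generated by $(0,\bar\pi)$. On $[-2,2]$ we have $\bar\pi\leq1-\epsilon/2\leq\phi(\cdot-\epsilon/8)/\phi$, so $M_0$ can also be generated by $\theta=\epsilon/8$. An honest interval thus has length at least $\epsilon/8$ with probability at least $1/2$ under $M_0$. If $\pi,\pi'\in\Pi_k$ make the same choice in $Z$ blocks, then
\[
\int\frac{\mathrm{d}M_\pi\,\mathrm{d}M_{\pi'}}{\mathrm{d}M_0}=1+\frac{\epsilon^2v(Z-2k/N)}{1-\epsilon+\epsilon/N}\leq e^{2\epsilon^2vZ}.
\]
For independent uniform $\pi$ and $\pi'$ we have $Z\sim\math\mathrm{Bin}(2k,1/N)$. The $\chi^2$-divergence of the uniform mixture of the $M_\pi^{\otimes n}$ from $M_0^{\otimes n}$ is therefore at most $(1+n^{1/4}/N)^{2k}-1=o(1)$, and the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:selection}}\label{app:selection}

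The classes of honest intervals and our constructions are equivariant under $Y\mapsto\pm(Y-\mu-X^\top\beta)/\sigma$, with $\sigma_{\max}$ rescaled. We may therefore assume that $\mu=0$, $\beta=0$, $\sigma=1$, $\rho\geq0$ and $\sigma_{\max}\geq2$. With $\rb\coloneqq\sqrt{1-\rho^2}$,
\[
\pi(x,y)=\Phi\bigl((\gamma^\top x+\rho y)/\rb\bigr)\qquad\text{and}\qquad\PP(\Omega=1\,|\,X=x)=\Phi(\gamma^\top x).
\]
For a fixed $\zeta>0$, set $\delta\coloneqq n^{-\zeta}$ and $T\coloneqq\sqrt{2\log(1/\delta)}$. For fixed $c\geq0$ we have $\Pb(cT)\leq\delta^{c^2}$. Moreover, a half-space at distance $(c+o(1))T$ from the origin has standard Gaussian measure $\delta^{c^2+o(1)}$, and so does a ball or cube of fixed size at that distance. We take $n$ to be large and note that $K=O(\log n)$. Implicit constants may depend on everything except $n$ and the candidate $\vt$.

The function $\Lambda$ in~\eqref{eq:Lambda} is the quadratic form of $\mathrm{diag}(2,1)+\nu^{-1}(\rb,\rho)^\top(\rb,\rho)$ at the unit vector $(\sqrt{1-\tau^2},\tau)$. This matrix has non-negative entries, trace $3+1/\nu$ and determinant $2+(1+\rho^2)/\nu$. Hence $\max_{\tau\in[0,1]}\Lambda(\tau)$ is its largest eigenvalue, which equals $1/a$ in case \emph{(b)}.

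\subsection{Upper bounds}

Let $0<\zeta<a$. It suffices to show that, with probability tending to one, every retained candidate $(\mu',\beta')$ has $|\mu'|\leq\delta n^{o(1)}$. Write $b\coloneqq\|\beta'\|$ and $\beta'=bv$ with $\|v\|=1$. In cases \emph{(a)} and \emph{(b)}, honesty follows from Theorem~\ref{thm:main}\emph{(a)}.

\medskip\noindent\textbf{Gaussian errors.} Let $\vt\in\CS$ have error variance $\sigma'^2$, and put $\ell(x)\coloneqq\mu'+x^\top\beta'$. Then
\[
-\log R_\vt(x,y)=q_0+q_1y+q_2(y^2-1),\qquad q_1=-\frac{\ell(x)}{\sigma'^2},\quad q_2=\frac{\sigma'^{-2}-1}{2},
\]
where $q_0\geq0$ is a Kullback--Leibler divergence. Considering $\sigma'^2\leq2$ and $\sigma'^2>2$ separately gives $|q_1|+|q_2|\geq\{|\ell(x)|\wedge\frac12\}/2$. Take $y$ with the sign of $q_1$, with $|y|\in[3/2,2]$ if $q_2\geq0$ and $|y|\in[1/4,1/2]$ otherwise. Then $-\log R_\vt\geq(|q_1|+|q_2|)/4$. Consequently,
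\begin{equation}\label{eq:gauss}
\PP\bigl(|Y|\leq2,\ R_\vt\leq1-2\delta\,\big|\,X=x\bigr)\geq0.04\qquad\text{whenever }|\ell(x)|\geq24\delta .
\end{equation}
Let $z\coloneqq\{(\rb T+2)/\sqrt\nu+1\}\gamma/\sqrt\nu$, so that $\gamma^\top x\geq\rb T+2$ on the unit ball centred at $z$. On one of the two balls of radius $1/4$ centred at $z\pm3v/4$ we have
\[
|\ell(x)|\geq|\ell(z)|+\frac b2\geq\frac{|\mu'|}{2\|z\|}.
\]
Let $A\coloneqq\{\gamma^\top x+\rho y\geq\rb T\}\cap\{R_\vt\leq1-2\delta\}\in\mathcal{A}$. On $A$ we have $\pi\geq1-\delta$, so $\delta\ind_A\leq w_\vt$. If $|\mu'|\geq48\|z\|\delta$, then~\eqref{eq:gauss} gives $\E(\Omega\delta^2\ind_A)\geq\delta^{2+\rb^2/\nu+o(1)}$. This exceeds $K/n$ by a power of $n$ because $\zeta<a$, contradicting Theorem~\ref{thm:main}\emph{(b)}. Hence $\mu'=O(T\delta)$.

\medskip\noindent\textbf{Sub-Gaussian errors.} For an integer $N\geq2$ and $j=0,\ldots,N-1$, define
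\[
\tau_j\coloneqq\frac jN,\qquad c_j\coloneqq\rho\Bigl(\tau_j+\frac1N\Bigr)+\rb\sqrt{1-\tau_j^2},\qquad t_j\coloneqq\delta^{1-\tau_j^2},\qquad z_j\coloneqq\Bigl(\frac{c_jT}{\sqrt\nu}+6\Bigr)\frac{\gamma}{\sqrt\nu}.
\]
Since $\zeta\max_\tau\Lambda(\tau)<1$, we can fix $N$ so large that $\zeta(2-\tau_j^2+c_j^2/\nu)<1$ for every $j$. Cover $[-T,T]$ by
\[
E_0\coloneqq[-T/N,T]\qquad\text{and}\qquad E_j\coloneqq[-(\tau_j+1/N)T,-\tau_jT]\quad\text{for }j\geq1 ,
\]
and note that $t_j\Phi(E_j)\leq\delta$ for every $j$.

Let $B$ be a unit ball whose centre $z$ satisfies $\|z-z_j\|\leq5$. Then $\gamma^\top x\geq c_jT$ on $B$, so $\pi\geq1-t_j$ on $B\times E_j$. Every such $B$ contains one of a bounded number of fixed balls of radius $1/2$. Thus, with probability tending to one, the number $n_B$ of covariates in each such $B$ is at least $n\delta^{c_j^2/\nu+o(1)}\geq K/(\delta t_j)$.

Let $\vt=(\mu',\beta',F')\in\CS$, and let $G$ be the distribution of $\mu'+\xi'$, where $\xi'\sim F'$. For a closed interval $E\subseteq E_j$, define
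\[
I(E,z)\coloneqq E-z^\top\beta'+[-b,b].
\]
The set $A\coloneqq\{x\in B,\ y-x^\top\beta'\in I(E,z)\}$ belongs to $\mathcal{A}$ and contains $B\times E$. For this set, the left-hand side of~\eqref{eq:sets} equals $n_BG\bigl(I(E,z)\bigr)$. Taking $t=t_j$ there, we obtain
\begin{equation}\label{eq:envelope}
G\bigl(I(E,z)\bigr)\geq(1-t_j)^2\Phi(E)-\frac{68K}{t_jn_B}\geq\Phi(E)-70\delta .
\end{equation}

We first show that $b=O(\delta)$. Put $z_0'\coloneqq z_0-5v$ and $c\coloneqq-z_0^\top\beta'$. If $b>1$, then $I([-1,1],z_0)$ and $I([-1,1],z_0')$ are disjoint, and by~\eqref{eq:envelope} each has $G$-measure above $1/2$. This is impossible, so we may assume that $0<b\leq1$. For $j\geq1$, obtain $E_j'$ from $E_j$ by removing a piece of length $(\|z_j-z_0\|+3)b=O(Tb)$ from each end, discarding it if nothing remains. The total Gaussian measure removed is $O\bigl(Tb\,\phi(T/N)\bigr)=o(1)b$. Each $I(E_j',z_j)$ lies in $c+E_j$, at distance at least $2b$ from its endpoints. Moreover,
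\[
I([-T/N,0],z_0)=c+[-T/N-b,\,b]\qquad\text{and}\qquad I([-2b,T],z_0')=c+[2b,\,T+6b].
\]
All of these intervals are therefore disjoint, and summing~\eqref{eq:envelope} over them gives
\[
1\geq\Phi([-T,T])+\Phi([-2b,0])-o(1)b-O(\delta)\geq1+\{0.4-o(1)\}b-O(\delta).
\]
Hence $b=O(\delta)$.

It follows that the endpoints of $I(E,z_j)$ are within $O(T\delta)$ of those of $E$. Given a half-line, intersect it with each $E_j$ and remove $O(T\delta)$ from both ends of each piece. The corresponding intervals $I(\cdot,z_j)$ are then disjoint and contained in the half-line. By~\eqref{eq:envelope}, the $G$-measure of every half-line is at least its Gaussian measure minus $O(T\delta)$. Thus $\sup_y|G(y)-\Phi(y)|=O(T\delta)$, where $G$ now denotes the distribution function. Since $\PP(|\xi'|>y)\leq2e^{-y^2/\sigma_{\max}^2}$, this first shows that $\mu'=O(1)$. Splitting the integral $\mu'=\int\{\Phi(y)-G(y)\}\,\mathrm{d}y$ at $|y|=CT$, for a large constant $C$, then gives $\mu'=O(T^2\delta)$.

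\medskip\noindent\textbf{Finite-variance errors.} Condition on the covariates. By Chebyshev's and Markov's inequalities, for each $B\in\mathcal{B}$ both $(\sum_{X_i\in B}\xi_i)^2$ and $\sum_{X_i\in B}\xi_i^2$ are at most $2|\mathcal{B}|n_B\sigma_{\max}^2/\alpha$, except with probability $\alpha/|\mathcal{B}|$. Applying the Cauchy--Schwarz inequality to the missing terms, we see that the true parameter then satisfies~\eqref{eq:FV} for this $B$. Thus $\CI$ is honest.

Let $e_1,\ldots,e_d$ be the standard basis. Choose lattice cubes $B_0$ and $B_l\coloneqq B_0+2de_l$, $l=1,\ldots,d$, that lie in $\{\gamma^\top x\geq\sqrt2\,T\}$ and within $O(1)$ of $\sqrt2\,T\gamma/\nu$. With probability tending to one, each of these cubes has $n_B\geq n\delta^{2/\nu+o(1)}\geq\delta^{-2}$ and $n_B^\star\leq n_B\delta^2\log n$, and the true parameter satisfies~\eqref{eq:FV} for it. Let $\bar X_l$ be the average of the covariates in $B_l$ that have an observed response. Subtracting the sums in~\eqref{eq:FV} for the candidate and for the truth gives $|\mu'+\bar X_l^\top\beta'|\leq\delta n^{o(1)}$ for $l=0,\ldots,d$. The matrix with rows $\bar X_l-\bar X_0$ differs from $2dI_d$ by at most one in each entry, so its smallest singular value is at least $d$. Hence $b\leq\delta n^{o(1)}$, and since $\|\bar X_0\|=O(T)$, also $|\mu'|\leq\delta n^{o(1)}$. \qed

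\subsection{Lower bounds}

Write $m_s(y)\coloneqq\Phi\bigl((s+\rho y)/\rb\bigr)\phi(y)$ for the sub-density of the observed response given $\gamma^\top X=s$. All three bounds follow from one construction.

\begin{Lemma}\label{lem:alt}
Let $f\neq\phi$ be a density with $f\leq\phi$ on $(-\infty,0)$, let $D(s)\coloneqq\int(m_s-f)_+$ and let $s_0\geq0$. There is a pair $(Y',U')$, independent of $X$, with $Y'\sim f$ and $U'\sim N(0,1)$, such that the observed-data distribution $M'$ generated by $Y'$ and $\Omega'=\ind_{\{\gamma^\top X+U'>0\}}$ satisfies
\[
H^2(M,M')\leq2D(s_0)+2H^2(\phi,f)\,\Pb(s_0/\sqrt\nu).
\]
\end{Lemma}

\begin{proof}
Note that $D$ is increasing, with $D(\infty)=\int(\phi-f)_+=\int(f-\phi)_+$. Define
\[
m_s'\coloneqq(m_s\wedge f)+\frac{D(s)}{D(\infty)}(f-\phi)_+ .
\]
As $s$ runs through $\R$, the function $m_s'$ increases continuously from $0$ to $f$, and $\int m_s'=\int m_s=\Phi(s)$. Given $Y'=y$, let $-U'$ have distribution function $s\mapsto m_s'(y)/f(y)$. Then $U'\sim N(0,1)$, the sub-density of the observed response is $m_s'$, and the probability of a missing response given $X$ is unchanged.

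For $s\leq s_0$ we use $\int(\sqrt{m_s}-\sqrt{m_s'})^2\leq\int|m_s-m_s'|=2D(s)\leq2D(s_0)$. Now let $s>s_0$. Where $f\leq\phi$, we have $0\leq\sqrt{m_s}-\sqrt{m_s'}\leq\sqrt\phi-\sqrt f$. Where $f>\phi$, we have $y\geq0$ and so $m_s\geq\phi/2$, which gives
\[
0\leq\sqrt{m_s'}-\sqrt{m_s}\leq\frac{f-\phi}{\sqrt{f-\phi/2}+\sqrt{\phi/2}}\leq\sqrt2\bigl(\sqrt f-\sqrt\phi\bigr).
\]
Integrating over $y$ and over $s\sim N(0,\nu)$ completes the proof.
\end{proof}

Let $\zeta>a$. In each case we give a density $f$ whose mean is at least $\delta$, whose centred version lies in the relevant class, and for which $nH^2(M,M')\to0$. An honest interval then contains both $0$ and the mean of $f$ with probability at least $1-2\alpha-o(1)>\alpha$ under $M$. Hence $L_n(M)\geq\delta$. By Lemma~\ref{lem:alt}, the distribution $M'$ has the form described in the last sentence of the theorem.

\medskip\noindent\textbf{Gaussian errors.} Take $f=\phi(\cdot-\delta)$, so that $H^2(\phi,f)\leq\delta^2/4$, and take $s_0=\rb\,\Pb^{-1}(2\delta\log n)-1=(\rb+o(1))T$. For $y\geq\delta/2$ we have $f\geq\phi\geq m_{s_0}$. For $-\log n\leq y<\delta/2$ we have $f/\phi\geq1-2\delta\log n\geq m_{s_0}/\phi$. Thus $D(s_0)\leq\Pb(\log n)=o(1/n)$, and
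\[
nH^2(M,M')\leq o(1)+n\delta^{2+\rb^2/\nu+o(1)}\to0 .
\]

\noindent\textbf{Sub-Gaussian errors.} Fix $\tau\in(0,1)$ with $\zeta\Lambda(\tau)>1$. Let $E\coloneqq[-\tau T-1,-\tau T]$, $r\coloneqq\delta/\Phi(E)=\delta^{1-\tau^2+o(1)}$ and
\[
f\coloneqq\Bigl\{1-r\ind_E+\frac{\delta}{\Phi([0,1])}\ind_{[0,1]}\Bigr\}\phi .
\]
The mean of $f$ is at least $\delta\tau T$ and tends to zero. Since $f\leq(1+3\delta)\phi$ and $\int e^{y^2/4}\phi(y)\,\mathrm{d}y=\sqrt2<2$, its centred version belongs to $\mathcal{F}_{\mathrm{SG}}$ for large $n$. Moreover $H^2(\phi,f)\leq r\delta+3\delta^2=\delta^{2-\tau^2+o(1)}$. Take
\[
s_0=\rho\tau T+\rb\,\Pb^{-1}(r)=\bigl(\rho\tau+\rb\sqrt{1-\tau^2}+o(1)\bigr)T .
\]
Then $m_{s_0}\leq(1-r)\phi$ on $E$, so $D(s_0)=0$, and $nH^2(M,M')\leq n\delta^{\Lambda(\tau)+o(1)}\to0$.

\medskip\noindent\textbf{Finite-variance errors.} Take $s_0=\Pb^{-1}(\delta^2)=(\sqrt2+o(1))T$ and $f=m_{s_0}+\delta^2\ind_{[1/\delta,\,1/\delta+1]}$. Since $\int y\,m_{s_0}(y)\,\mathrm{d}y=\rho\phi(s_0)\geq0$, the mean of $f$ is at least $\delta$. Its second moment is at most $1+(1+\delta)^2\leq4$. Finally, $D(s_0)=0$ and $H^2(\phi,f)\leq2\delta^2$, so $nH^2(M,M')\leq n\delta^{2+2/\nu+o(1)}\to0$. \qed

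\section{Proof of Theorem~\ref{thm:causal}}

Arm $1$ is a missing response problem with $\Omega=A$, and arm $0$ is one with $\Omega=1-A$. Under the Roy model they have the form~\eqref{eq:heckman}, with parameters $(\gamma,\rho_1)$ and $(-\gamma,-\rho_0)$ respectively. Since $a(\nu,\rho)$ is a non-decreasing function of $|\rho|$, the coverage and the upper bound follow from Theorem~\ref{thm:selection} and a union bound.

For the lower bound, assume by symmetry that $|\rho_1|\leq|\rho_0|$, and normalise arm $1$ as in Appendix~\ref{app:selection}. Let $(Y',U')$ be given by Lemma~\ref{lem:alt} for the relevant density $f$. Set $Y'(1)\coloneqq Y'$ and $A'\coloneqq\ind_{\{\gamma^\top X+U'>0\}}$. Given $(X,Y',U')$, draw $\xi'(0)$ from the true conditional distribution of $\xi(0)$ given $U=U'$, and put $Y'(0)\coloneqq\mu_0+X^\top\beta_0+\xi'(0)$. Since $U'\sim N(0,1)$, the triple $(X,A',Y'(0))$ has the same distribution as $(X,A,Y(0))$. The new distribution therefore belongs to the model, and its average treatment effect differs from the true one by at least $\delta$ in the normalised units. The two observed-data distributions agree on the control units, so the Hellinger distance between them equals $H(M,M')=o(n^{-1/2})$. The conclusion follows as in the proof of Theorem~\ref{thm:selection}. \qed

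\end{document}
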